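\documentclass[11pt,reqno]{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem*{Main}{Main Theorem}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\numberwithin{equation}{section}

\newcommand{\vk}{\varkappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PG}{\operatorname{PG}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\PEnd}{\operatorname{PEnd}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\THy}{\operatorname{Th}}
\newcommand{\rec}{\operatorname{rec}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\LII}{\mathbf L_2}
\newcommand{\fM}{\mathfrak M}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\str}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Linear groups over arbitrary rings]{Elementary equivalence of
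infinite-dimensional linear groups over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be any ring with unit and $\vk$ any infinite cardinal. We prove that,
uniformly in $\vk$ and $R$, the first order theories of $\GL(\vk,R)$,
$\PGL(\vk,R)$ and $\End(R^{(\vk)})$ are mutually syntactically interpretable
with an explicit second order theory of the pair $\str{\vk,R}$. In this theory
equality on $\vk$ takes values in the Boolean algebra of central idempotents
of $R$, and $R$ is considered up to Morita equivalence. Examples show that
neither feature can be omitted. We obtain a criterion of elementary equivalence
with no hypothesis on the rings. We also show that $\GL(\vk,R)$ always
interprets the full second order theory of $\vk$, which solves a problem of
Shelah for all varieties of modules.
\end{abstract}

\maketitle
\tableofcontents

This paper determines what the first order theory of $\GL(\vk,R)$, the
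automorphism group of a free module of infinite rank $\vk$ over a ring $R$,
says about $\vk$ and $R$. No restriction is placed on the ring.

For groups of finite rank the answer is essentially the first order theory of
the ring. This goes back to Maltsev \cite{Ma} for fields. Beidar and Mikhalev
\cite{BeM} treated prime rings by combining isomorphism theorems with
ultrapowers. In infinite rank second order logic enters. Shelah \cite{Sh76}
interpreted $\THy_2(\vk)$, the full second order theory of the set $\vk$, in
the endomorphism semi-group of a free algebra of large rank $\vk$. He asked for
which varieties the automorphism groups are equally strong.

Write $\LII(\vk^+)$ for second order logic with quantifiers over relations of
power at most $\vk$. Tolstykh \cite[Theorem 11.4]{To} proved that, over a
division ring $D$, the theories of $\GL(\vk,D)$, $\PGL(\vk,D)$ and the
endomorphism ring are mutually syntactically interpretable with
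$\THy(\str{\vk,D},\LII(\vk^+))$, provided that $D^*$ has $|D^*|$ conjugacy
classes. In \cite{To2} he answered Shelah's question for abelian groups.

The strongest results known to us are those of Bunina and Mikhalev \cite{BM}.
They give the corresponding criterion of elementary equivalence for
endomorphism rings over all division rings. For groups they assume that
\begin{itemize}
\item[(i)] the rings $R$ and $S$ contain $1/2$;
\item[(ii)] $R$ and $S$ are \emph{connected}, that is, their only central
idempotents are $0$ and $1$;
\item[(iii)] some maximal ideal of $R$ is generated by at most $\vk$ elements;
\item[(iv)] one sentence isolates the $\LII(\vk^+)$-theory of $\str{\vk,R}$
among the theories of $\str{\vk,R'}$ with $R'$ Morita equivalent to $R$.
\end{itemize}
Their conclusion is that $\GL(\vk,R)\equiv\GL(\lambda,S)$ if and only if
\begin{equation}\tag{$*$}
\THy(\str{\vk,R},\LII(\vk^+))=\THy(\str{\lambda,S'},\LII(\lambda^+))
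\end{equation}
for some ring $S'$ Morita equivalent to $S$.

We dispense with all four assumptions. In Section \ref{s0} we define a structure
$\fM(\vk,R)$, which is the second order structure over $\str{\vk,R}$ with
equality on $\vk$ valued in the central idempotents of $R$. For connected $R$
its theory amounts to $\THy(\str{\vk,R},\LII(\vk^+))$. Let $T(\vk,R)$ be the set
of sentences true in $\fM(\vk,S)$ for every $S$ Morita equivalent to $R$.

\begin{Main}
Uniformly in all infinite cardinals $\vk$ and all rings $R$, the following
theories are pairwise mutually syntactically interpretable: the first order
theories of the groups $\GL(\vk,R)$ and $\PGL(\vk,R)$, of the semi-groups
$\End(R^{(\vk)})$ and $\PEnd(R^{(\vk)})$, and of the ring $\End(R^{(\vk)})$,
and the theory $T(\vk,R)$.
\end{Main}

Hence, for arbitrary rings,
\begin{align*}
\GL(\vk,R)\equiv\GL(\lambda,S)&\iff\PGL(\vk,R)\equiv\PGL(\lambda,S)\\
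&\iff T(\vk,R)=T(\lambda,S).
\end{align*}
In particular, (i) and (iii) can simply be deleted from the theorem of Bunina
and Mikhalev, and Tolstykh's theorem on GL, PGL and End holds as stated over all
local rings and all connected commutative rings (Corollary \ref{special}). We
also prove that $\THy(\GL(\vk,R))$ interprets $\THy_2(\vk)$ for every $R$ and
every infinite $\vk$ (Theorem \ref{shelah}).

One would like to have the simpler criterion $(*)$ for all rings. It is false,
for two independent reasons. It fails for products of two fields (Proposition
\ref{ex1}). It also fails for connected rings, even if both rings may be
replaced by Morita equivalent ones (Theorem \ref{ex2}). So neither (ii) nor (iv)
can be deleted without changing the criterion.

The paper has three parts. In Sections \ref{s1}--\ref{s2} we pass from the
projective group to the endomorphism ring. Involutions are of little help over a
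general ring, and we use elements of orders $3$ and $5$ instead. In Sections
\ref{s3}--\ref{s4} we recover the scalars and a basis from the endomorphism ring.
Sections \ref{s5}--\ref{s6} contain the interpretability theorems and the
examples.

\setcounter{section}{-1}
\section{Basic concepts and notation}\label{s0}

The rings $R$, $S$ are associative with $1\ne0$, and modules are right modules.
Throughout, $V=R^{(\vk)}$ has basis $(x_\alpha)_{\alpha<\vk}$, and $E=\End(V)$
acts on the left. The centre $Z(E)$ is identified with $Z(R)$. For a ring $A$
put $\PG(A)=A^*/Z(A)^*$. Thus $\GL(\vk,R)=E^*$, its centre is $Z(R)^*$, and
$\PGL(\vk,R)=\PG(E)$. The quotient of the semi-group $E$ by $Z(R)^*$ is
$\PEnd(V)$.

We write $S\sim R$ for Morita equivalence. It means that $S\cong\End(P)$ for a
\emph{progenerator} $P$, that is, a finitely generated projective generator. Then
$\Hom(P,-)$ is an equivalence of module categories \cite[\S18]{La}, and
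$P^{(\vk)}\cong V$ by Eilenberg's swindle. Therefore
\begin{equation}\label{morita}
\Hom(P,V)\cong S^{(\vk)}\quad\text{and}\quad E\cong\End_S(\Hom(P,V)).
\end{equation}

A \emph{frame} is a family $(j_\alpha)_{\alpha\in I}$ in $E$ such that
$(v_\alpha)\mapsto\sum j_\alpha v_\alpha$ is an isomorphism $V^{(I)}\to V$.
Frames exist whenever $1\le|I|\le\vk$.

Let $B$ be the Boolean algebra of central idempotents of $R$. A \emph{mixture} of
elements $u_1,\dots,u_n$ of $R$, $V$ or $E$ is a sum $\sum u_ib_i$, where the
$b_i\in B$ are pairwise orthogonal with sum $1$. Let $K$ be the set of mixtures
$k=\sum x_\alpha k_\alpha$ of basis vectors, and put
$[k=l]=\sum k_\alpha l_\alpha\in B$. A function from $K^n$ to $R$ or to $K$ is
\emph{local} if it commutes with mixtures. Local functions correspond, by
restriction to basis vectors, to arbitrary functions on $\vk^n$.

The structure $\fM(\vk,R)$ has three sorts: the ring $R$, the set $K$, and the
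set of all local functions $K^2\to R$. Its operations are the ring operations and
evaluation. We put
$$
T(\vk,R)=\bigcap_{S\sim R}\THy(\fM(\vk,S)).
$$

For two families of theories, $T^0_i\le T^1_i$ means that there is one computable
map $\chi\mapsto\chi^*$ such that $\chi\in T^0_i\iff\chi^*\in T^1_i$ for all $i$.
This is \emph{uniform syntactical interpretability}. Suppose that fixed formulae
interpret a structure in $N_i$ for every tuple of parameters from a uniformly
$\varnothing$-definable set. Quantifying over the parameters shows that the
common theory of the interpreted structures is $\le\THy(N_i)$.

If $R$ is connected, then $K$ is a copy of $\vk$, and the third sort consists of
all functions $\vk^2\to R$. Every relation of power at most $\vk$ on $\vk\cup R$
is enumerated by finitely many functions defined on subsets of $\vk$. So in this
case $\THy(\fM(\vk,R))$ and $\THy(\str{\vk,R},\LII(\vk^+))$ are uniformly mutually
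interpretable.

\section{Isomorphisms of projective groups}\label{s1}

Golubchik \cite{Go} described the isomorphisms of the groups $\GL_n$, $n\ge4$,
over arbitrary rings; for rings with $1/2$ see \cite{GM}. We need a projective
version, but only for one large $n$, and we prove it directly.

\begin{Th}\label{iso}
Let $A=M_{33}(A_0)$ and $A'=M_m(A_0')$ be non-zero matrix rings, $m\ge2$. If
$\PG(A)\cong\PG(A')$, then $A\cong\eps A'\times((1-\eps)A')\op$ for a central
idempotent $\eps$ of $A'$.
\end{Th}

Identify the two projective groups. Units $u\in A^*$ and $u'\in A'^*$
\emph{correspond} if they have the same image. For a perfect subgroup $P$ of
$A^*$, let $P^\sharp$ be the derived subgroup of the group of all units
corresponding to elements of $P$. It is the unique perfect subgroup of $A'^*$
with the same image as $P$. If $u$ and $u'$ correspond, then
\begin{equation}\label{transfer}
u\text{ centralizes }P\iff u'\text{ centralizes }P^\sharp .
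\end{equation}
Indeed, if a unit centralizes a perfect group modulo the centre, then commutation
with it is a homomorphism into an abelian group, and so is trivial.

We write $(x,y)=xyx^{-1}y^{-1}$, $[x,y]=xy-yx$ and $t_{ij}(a)=1+ae_{ij}$. Every
central extension of the Steinberg group $\mathrm{St}_n(A_0)$, $n\ge5$, splits
\cite[proof of Theorem 5.10]{Mi}. Hence there are units $y_{ij}(a)\in A'^*$,
corresponding to the $t_{ij}(a)$, such that
\begin{gather*}
y_{ij}(a)y_{ij}(b)=y_{ij}(a+b),\qquad
(y_{ij}(a),y_{jk}(b))=y_{ik}(ab)\quad(i\ne k),\\
(y_{ij}(a),y_{kl}(b))=1\quad(j\ne k,\ i\ne l).
\end{gather*}
Put $X_{ij}(a)=y_{ij}(a)-1$.

\begin{Lem}\label{quadratic}
If $j\ne k$ and $i\ne l$, then $X_{ij}(a)X_{kl}(b)=0$.
\end{Lem}

\begin{proof}
Suppose first that $i,j,k,l$ are distinct. Split the indices into a set
$I\ni i,j$ of size $30$ and a set $J\ni k,l$ of size $3$. Let $H_I$ be the
perfect group generated by the transvections with both indices in $I$, and define
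$H_J$ likewise. The group $H_I^\sharp$ is generated by the corresponding $y$'s,
and it commutes with $H_J^\sharp$. For a group $H$ of units let $\Z H$ be its
additive span. Then
$$
\mathfrak j=\{x\in\Z H_I^\sharp: x(h'-1)=0\text{ for all }h'\in H_J^\sharp\}
$$
is a two-sided ideal of $\Z H_I^\sharp$. Write $\equiv$ for congruence modulo
$\mathfrak j$. We must show that $h\equiv1$ for all $h\in H_I^\sharp$.

Identify $I$ with $\{1,2,3\}\times\{1,\dots,10\}$. Then $H_I$ contains two
commuting perfect subgroups: the image $L$ of $\mathrm{SL}_3(\Z)$ acting on the
first coordinate, and the group $Q\cong\mathrm{Alt}(10)$ of permutation matrices
acting on the second. The ring $\Z L$ contains $\sum_{r\in I}e_{rr}$. So if a
unit $u$ centralizes $L$, then $uH_Iu^{-1}$ centralizes $H_J$. By
\eqref{transfer} the same holds for $L^\sharp$, $H_I^\sharp$ and $H_J^\sharp$.

\smallskip
\emph{Step 1. If $x\in\Z Q^\sharp$ and $x^2=0$, then $[x,h]\equiv0$ for all
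$h\in H_I^\sharp$.} Let $z\in\Z H_J^\sharp$. The unit $1+xz$ centralizes
$L^\sharp$. Hence
$$
(1+xz)h(1-xz)=h+[x,h]z-xhxz^2
$$
commutes with every $h'\in H_J^\sharp$, that is,
$$
[x,h][z,h']=xhx[z^2,h'].
$$
Multiplying on the left by $x$ gives $xhx[z,h']=0$ for all $z$. Applying this to
$z^2$, we get $[x,h][z,h']=0$. Taking $z\in H_J^\sharp$, we see that right
multiplication by any commutator of $H_J^\sharp$ fixes $[x,h]$. As $H_J^\sharp$
is perfect, $[x,h]\in\mathfrak j$.

\smallskip
\emph{Step 2. Every element of $Q^\sharp$ is $\equiv1$.} The Schur multiplier of
$\mathrm{Alt}(10)$ has order $2$, so $Q^\sharp$ is $\mathrm{Alt}(10)$ or its double
cover. For $q\in\{3,5\}$ it contains a subgroup $C\cong(\Z/q)^2$, and each
non-identity $g\in C$ generates $Q^\sharp$ as a normal subgroup. Put
$\hat g=1+g+\dots+g^{q-1}$. For $h\in Q^\sharp$ the element $x=(1-g)h\hat g$
satisfies $x^2=0$ and $x(1-g)=0$. By Step 1,
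$$
(1-g)^2h\hat g\equiv0 .
$$
Now $q(1-g)=(q-\hat g)(1-g)$ is a multiple of $(1-g)^2$. So $g$ acts trivially,
modulo $\mathfrak j$, on the left module $q\,\Z Q^\sharp\hat g$. Hence all of
$Q^\sharp$ does, and $q(1-h)\hat g\equiv0$ for all $h\in Q^\sharp$.

Choose generators $g_0,\dots,g_q$ of the subgroups of order $q$ in $C$. Then
$q=\hat g_0+\dots+\hat g_q-\hat g_0\hat g_1$, whence $q^2(1-h)\equiv0$. This holds
for $q=3$ and for $q=5$, so $h\equiv1$.

\smallskip
\emph{Step 3.} Choose $g\in Q$ that fixes an index $s\in I$ and moves $r$ to
$r'\ne r$. For any further index $u\in I$,
$$
(g,t_{rs}(1))=t_{r's}(1)t_{rs}(-1),\qquad
(t_{ur}(a),\,t_{r's}(1)t_{rs}(-1))=t_{us}(-a).
$$
All the $t_{us}(a)$ with a given $a$ are conjugate in $H_I$, so $Q$ normally
generates $H_I$. As $H_I^\sharp$ is perfect, it is normally generated by
$Q^\sharp$. By Step 2 all its elements are $\equiv1$. This settles the case of
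distinct indices.

\smallskip
Now fix $i,j,a$. The units $g$ with $X_{ij}(a)g=X_{ij}(a)$ form a subgroup. It is
normalized by $y_{ir}(1)$ and $y_{rj}(1)$ for $r\ne i,j$, and it contains
$y_{kl}(b)$ for $k,l\notin\{i,j\}$. With $r$ a new index, it therefore contains
\begin{gather*}
y_{il}(b)=(y_{ir}(1),y_{rl}(b)),\qquad y_{kj}(b)=(y_{kr}(b),y_{rj}(1)),\\
y_{ij}(b)=(y_{ir}(b),y_{rj}(1)).
\end{gather*}
These are the remaining cases.
\end{proof}

The next step is the customary splitting into a homomorphism and an
anti-homomorphism, as in \cite{GM,Go}.

\begin{Lem}\label{split}
There are a ring homomorphism $\mu$ and an anti-homomorphism $\nu$ from $A$ to
$A'$, not necessarily unital, whose images annihilate each other, such that
$X_{ij}(a)=\mu(ae_{ij})-\nu(ae_{ij})$.
\end{Lem}

\begin{proof}
By Lemma \ref{quadratic} and the Steinberg relations, each $X_{ij}$ is additive,
and $X_{ik}(ab)=[X_{ij}(a),X_{jk}(b)]$ for distinct $i,j,k$. So for distinct
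$i,j,l,k$,
\begin{equation}\label{assoc}
X_{ij}(a)X_{jk}(bc)=X_{ij}(a)X_{jl}(b)X_{lk}(c)=X_{il}(ab)X_{lk}(c).
\end{equation}
Thus $U_{ik}(ab)=X_{ij}(a)X_{jk}(b)$ depends only on $i$, $k$ and $ab$. The same is
then true of $W_{ik}(ab)=X_{jk}(b)X_{ij}(a)$, and $X_{ik}=U_{ik}-W_{ik}$.

Factor $U_{ij}(a)$ and $W_{kl}(b)$ through two new indices. Lemma \ref{quadratic}
shows that they annihilate each other on both sides. Hence, for a new index $r$,
$$
U_{ij}(a)U_{kl}(b)=X_{ir}(a)X_{rj}(1)X_{kl}(b).
$$
This is $0$ if $j\ne k$, and by \eqref{assoc} it is $U_{il}(ab)$ if $j=k$ and
$i\ne l$. In particular,
$$
U_{ij}(a)U_{ji}(bc)=U_{ij}(a)U_{jl}(b)U_{li}(c)=U_{il}(ab)U_{li}(c),
$$
so $U_{ii}(ab)=U_{ij}(a)U_{ji}(b)$ is well defined. Factoring diagonal terms
through new indices, we get $U_{ij}(a)U_{kl}(b)=\delta_{jk}U_{il}(ab)$ for all
indices. Put $\mu(ae_{ij})=U_{ij}(a)$. The same argument, applied to the elements
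$-X_{ij}(a)$ of $(A')\op$, gives $\nu$ with $\nu(ae_{ij})=W_{ij}(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
Put $\eps_i=\mu(e_{ii})$, $\eta_i=\nu(e_{ii})$, $\eps=\mu(1)$, $\eta=\nu(1)$ and
$\zeta=1-\eps-\eta$. The idempotents $\eps_i,\eta_i,\zeta$ are orthogonal with sum
$1$.

Fix $r\ne s$, and let $P$ be generated by all $t_{ij}(a)$ with $i\ne s$ and
$j\ne r$. This group is perfect, and $P^\sharp$ is generated by the corresponding
$y_{ij}(a)$. Comparison of matrix entries shows that the centralizer of $P$ in
$A^*$ is $Z(A)^*t_{rs}(A_0)$. Let
$$
x\in(\eps_r+\eta_s+\zeta)A'(\eps_s+\eta_r+\zeta),\qquad x^2=0 .
$$
Then $x$ annihilates on both sides every $X_{ij}(a)$ with $i\ne s$, $j\ne r$. By
\eqref{transfer}, $1+x=zy_{rs}(c)$ with $z\in Z(A')^*$ and $c\in A_0$. Multiplying
by $\eps_k+\eta_k$, where $k\ne r,s$, we get $(z-1)(\eps_k+\eta_k)=0$. So $z-1$
annihilates $\mu(A)$ and $\nu(A)$, and
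\begin{equation}\label{peirce}
x=(z-1)\zeta+\mu(ce_{rs})-\nu(ce_{rs}).
\end{equation}
The three terms lie in $\zeta A'\zeta$, $\eps_rA'\eps_s$ and $\eta_sA'\eta_r$.

We apply \eqref{peirce} to each Peirce component. First, the components
$$
\eps_rA'\eta_r,\quad \eta_sA'\eps_s,\quad \eps_rA'\zeta,\quad
\zeta A'\eps_s,\quad \eta_sA'\zeta,\quad \zeta A'\eta_r
$$
have square zero, so they vanish. Multiplying by images of matrix units, we
conclude that $\eps$, $\eta$ and $\zeta$ are central. Secondly, if $e'_{12}$ is a
matrix unit of $A'$, then $\zeta e'_{12}$ is central by \eqref{peirce}, which
forces $\zeta=0$. Thirdly, $\eps_rA'\eps_s\subseteq\mu(\ker\nu)$. These components
generate the ring $\eps A'$, so $\mu(\ker\nu)=\eps A'$. Likewise
$\nu(\ker\mu)=\eta A'$.

Finally, if $a$ is an entry of a matrix in $\ker\mu\cap\ker\nu$, then
$y_{12}(a)=1$. So $t_{12}(a)$ is central and $a=0$. Thus $(\mu,\nu)$ is an
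isomorphism from $A$ onto $\eps A'\times(\eta A')\op$.
\end{proof}

\section{Excluding the opposite ring}\label{s2}

Let $\Theta$ be the ring sentence asserting that there are $s,t,i,p$ with
\begin{equation}\label{shift}
pi=ts=1,\qquad ps=ti=0,
\end{equation}
such that
\begin{itemize}
\item[(a)] for all $a,b$ there is $g$ with $gi=a$ and $gs=bg$;
\item[(b)] if $gi=0$ and $gs=bg$ for some $b$, then $g=0$;
\item[(c)] if $pg=0$ and $tg=gb$ for some $b$, then $g=0$.
\end{itemize}

\begin{Lem}\label{asym}
The sentence $\Theta$ is true in $E$ and false in $E\op$.
\end{Lem}

\begin{proof}
Given a frame $(j_n)_{n<\omega}$, define $s,t,i,p$ by
\begin{equation}\label{std}
i=j_0,\quad sj_n=j_{n+1},\quad tj_{n+1}=j_n,\quad tj_0=0,\quad pj_n=\delta_{0n}.
\end{equation}
The unique solution in (a) is given by $gj_n=b^na$, which also proves (b). In (c)
all the components $pt^ng=pgb^n$ of $g$ vanish.

Suppose that $E\op\models\Theta$. After renaming we have $s,t,i,p\in E$ satisfying
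\eqref{shift}, (b), (c) and
\begin{itemize}
\item[(a$'$)] for all $a,b$ there is $g$ with $pg=a$ and $tg=gb$.
\end{itemize}
We claim that $\Phi\colon v\mapsto(pt^nv)_n$ is an isomorphism from $V$ onto the
direct product $V^\omega$. Let $bx_n=x_{n+1}$ for $n<\omega$, and let $b$ kill the
other basis vectors. Given $(v_n)$, choose $a$ with $ax_n=v_n$. Then (a$'$) gives
$g$ with $\Phi(gx_0)=(v_n)$. If $\Phi v=0$, let $gx_n=t^nv$ and let $g$ kill the
other basis vectors. Then (c) gives $v=0$. This proves the claim. Identify $V$
with $V^\omega$; by \eqref{shift}, $s^ni$ is the $n$th injection.

Let $U$ be the span of the $x_n$, $n<\omega$. The module $U^\omega$ is not
countably generated. Indeed, given $u_0,u_1,\ldots\in U^\omega$, take as $n$th
coordinate a basis vector not occurring in the $n$th coordinates of
$u_0,\dots,u_n$. The resulting element is outside their span. As $U^\omega$ is a
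direct summand of $V$, it does not lie in the span of countably many $x_\alpha$.
But $U^{(\omega)}$ does. So some endomorphism vanishes on $U^{(\omega)}$ and not
on $U^\omega$. Compose it with a coordinatewise projection
$V^\omega\to U^\omega$. We obtain $f\ne0$ with $fs^ni=0$ for all $n$. Define
$g\ne0$ by $pt^ng=fs^n$. Then $gi=0$ and $gs=tg$, contrary to (b).
\end{proof}

\begin{Th}\label{grouptoring}
Uniformly in $\vk$ and $R$, $\THy(E)\le\THy(\PGL(\vk,R))$.
\end{Th}

\begin{proof}
Let $\Psi$ say of a non-zero ring $A$ that it has a system of $33\times33$ matrix
units, and that $\Theta$ is true in $zA$ and false in $(zA)\op$ for every central
idempotent $z\ne0$. Since $zE=\End_{Rz}(Vz)$, Lemma \ref{asym} gives
$E\models\Psi$.

Let $A,A'\models\Psi$. If $\PG(A)\cong\PG(A')$, then $\eps=1$ in Theorem
\ref{iso}, for otherwise $((1-\eps)A')\op$ would be a non-zero direct factor of
$A$ not satisfying $\Theta$. Hence $A\cong A'$. Now suppose only that
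$\PG(A)\equiv\PG(A')$. As in \cite{BeM}, apply the Keisler--Shelah theorem. Since
$\PG$ commutes with ultrapowers, $A$ and $A'$ have isomorphic ultrapowers, and
$A\equiv A'$.

The ring sentences expressing ``$\PG(A)\models\psi$'' are closed under Boolean
combinations, and we have shown that they determine the complete theory of a model
of $\Psi$. By compactness, every ring sentence $\chi$ is equivalent under $\Psi$ to
one of them. A search through proofs finds a suitable $\psi$, which we take as
$\chi^*$.
\end{proof}

\section{Recovering the scalars}\label{s3}

Let $(j_\alpha)$ be a frame. For $f\in E$ define $\tilde f$ by
$\tilde fj_\alpha=j_\alpha f$. Call $w\in E$ \emph{natural} if $\tilde fw=wf$ for
all $f$. Define $d,c\in E$ by $dj_\alpha=j_\alpha j_\alpha$ and $cj_\alpha=1$.

\begin{Lem}\label{natural}
The natural elements are the finite sums $\sum j_\alpha z_\alpha$ with
$z_\alpha\in Z(R)$. The mixtures of the $j_\alpha$ are the natural $w$ with $dw=ww$
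and $cw=1$.
\end{Lem}

\begin{proof}
An element $w$ is natural if and only if its components $z_\alpha$ are central in
$E$. Evaluation at $x_0$ shows that almost all of them are then zero. The products
$j_\alpha j_\beta$ also form a frame. So the two equations say that
$z_\alpha z_\beta=\delta_{\alpha\beta}z_\alpha$ and $\sum z_\alpha=1$.
\end{proof}

We often use the fact that $fV\subseteq gV$ if and only if $f\in gE$, which holds
because $V$ is projective. Call $(s,t,i,p)$ a \emph{shift} if it satisfies
\eqref{shift} and
$$
(\forall g)\,(i\in gE\ \&\ sg\in gE\ \to\ 1\in gE).
$$
By \eqref{shift} the sum $\sum s^niV$ is direct. It has $\vk$ generators, so it is
of the form $gV$, and the displayed condition says that it equals $V$. Thus
$j_n=s^ni$ is a frame, and the shifts are exactly the quadruples \eqref{std}.

Given a shift, let $\rec(a,b)$ be the unique $g$ with $gi=a$ and $gs=bg$, so that
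$gj_n=b^na$. Then
$$
\tilde f=\rec(if,s),\qquad c=\rec(1,1),\qquad d=\rec(ii,s\tilde s).
$$
For the last equation note that $s$ and $\tilde s$ commute, so that
$(s\tilde s)^nii=j_nj_n$. Hence \emph{the natural elements and the mixtures of the
$j_n$ are definable from the shift}.

The following was obtained in \cite{BM} under hypothesis (iii).

\begin{Prop}\label{progen}
One formula defines, in every ring $E$, the set of idempotents $e$ such that $eV$
is a progenerator.
\end{Prop}

\begin{proof}
Fix a shift. Call $h$ \emph{bounded} if $hV\subseteq j_0V+\dots+j_mV$ for some $m$.
The image of $\rec(w,t)$ is $\sum_nt^nwV$. It is contained in such a sum when $w$
is natural, and equals that sum when $w=j_m$. So $h$ is bounded if and only if
$h\in\rec(w,t)E$ for some natural $w$.

Call $f$ \emph{finite} if $fV$ lies in a finitely generated submodule. Then $f$ is
finite if and only if $gf$ is bounded for all $g$. Indeed, suppose that distinct
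basis vectors $x_{\alpha_0},x_{\alpha_1},\ldots$ occur in elements of $fV$. Let $g$
send $x_{\alpha_n}$ to $j_nx_0$ and kill the other basis vectors. Then $gf$ is
unbounded. The converse is clear.

Now $eV$ is finitely generated if and only if $e$ is finite. Since
$\tilde eV\cong(eV)^{(\omega)}$, the module $eV$ is a generator if and only if
every finite $f$ has the form $g\tilde eh$. It remains to quantify over the shift.
\end{proof}

Let $\mathfrak V(\vk,R)$ be the structure $\str{R,V,E}$ with the two actions on
$V$. For $e$ as in Proposition \ref{progen}, \eqref{morita} gives
\begin{equation}\label{corner}
\str{eEe,Ee,E}\cong\mathfrak V(\vk,S),\qquad S=eEe\sim R .
\end{equation}
Every $S\sim R$ occurs, since every progenerator is a direct summand of $V$.

\section{Recovering a basis}\label{s4}

\begin{Prop}\label{basis}
There are formulae $\chi(\bar y)$ and $\beta(x,\bar y)$ such that, in every
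structure $\mathfrak V(\vk,R)$, some tuple satisfies $\chi$, and for every such
tuple $\bar a$ the formula $\beta(x,\bar a)$ defines the set of mixtures of a basis
of $V$.
\end{Prop}

We first make one basis definable, and then show how to recognize suitable
parameters.

A partial map $g\colon X\to X$ acts on $M^{(X)}$, for any abelian group $M$, by
$xm\mapsto g(x)m$. Here $xm$ is $m$ placed in coordinate $x$, and the value is $0$
if $g(x)$ is undefined. A family of partial maps is \emph{rigid} if, for every $M$,
each endomorphism of $M^{(X)}$ commuting with the family has the form
$xm\mapsto x\varphi(m)$. The next lemma is a version of the rigid systems of Shelah
\cite{Sh74,Sh76} and Corner \cite{Co}. We include a proof, which uses Shelah's
trees and stationary sets.

\begin{Lem}\label{rigid}
Every infinite set has a rigid family of at most four partial maps.
\end{Lem}

\begin{proof}
Suppose that $X$ has a rigid family of $n$ maps and $Y$ has a rigid family
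$(g_x)_{x\in X}$. Then $X\times Y$ has a rigid family of $n+1$ maps: let the first
$n$ act on the first coordinate, and add $(x,y)\mapsto(x,g_x(y))$. On $\omega$ the
successor and predecessor maps form a rigid family.

Let $\lambda$ be regular and uncountable. Let $X$ be the set of non-empty strictly
decreasing finite sequences in $\lambda$, and identify $\lambda$ with the sequences
of length one. Let $W$ be the set of $\delta<\lambda$ of cofinality $\omega$.
Consider the following countable family:
\begin{itemize}
\item the map $u$ deleting the last term of a sequence of length at least two;
\item the identity maps of $\lambda$ and of $W$, and the constant map $X\to\{0\}$;
\item maps $g_n\colon W\to\lambda$ such that $g_n(\delta)$ strictly increases to
$\delta$;
\item a map $h\colon W\to X$ all of whose fibres are stationary, which exists by
Solovay's splitting theorem.
\end{itemize}
Let $f$ commute with this family, and let $X_\alpha$ consist of the sequences with
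last term $\ge\alpha$. We have $X_{\alpha+1}=u(X_\alpha)$, and at limits $X_\alpha$
is the intersection of the earlier sets. By induction $f$ preserves each
$M^{(X_\alpha)}$. So for $\delta\in W$ the support of $f(\delta m)$ lies in
$W\setminus\delta$.

Fix $m$. The ordinals $\delta$ such that $f(\beta m)$ is supported below $\delta$
for all $\beta<\delta$ form a club $C$. Let $\delta\in C\cap W$, and suppose that
some $\gamma>\delta$ lies in the support of $f(\delta m)$. For large $n$ the map
$g_n$ is injective on this finite support, and $g_n(\gamma)\ge\delta$. This is
impossible, since $g_nf(\delta m)=f(g_n(\delta)m)$ is supported below $\delta$. So
$f(\delta m)=\delta m'$ for some $m'$. Given $x\in X$, choose $\delta\in C$ with
$h(\delta)=x$; then $f(xm)=xm'$. The constant map shows that $m'$ does not depend
on $x$. So the family is rigid, and $\omega\times X$ has a rigid family of three
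maps.

Finally, a singular $\lambda$ is a disjoint union of $\operatorname{cf}\lambda$
sets of infinite regular power. Take a rigid family on each of them, their identity
maps, and a constant map on $\lambda$. This is a rigid family of size
$\operatorname{cf}\lambda$. Hence $\operatorname{cf}\lambda\times\lambda$ has a
rigid family of four maps.
\end{proof}

Call $K\subseteq V$ a \emph{Boolean basis} if
\begin{itemize}
\item[(B1)] $K$ is closed under mixtures;
\item[(B2)] for each $k\in K$ there is a linear functional $k^*$ with $k^*(k)=1$
such that, for every $l\in K$, the element $b=k^*(l)$ lies in $B$ and $kb=lb$;
\item[(B3)] $K$ spans $V$.
\end{itemize}
The mixtures of a basis form a Boolean basis. We prove the converse by Kaplansky's
method of countable extensions \cite{Ka}.

\begin{Lem}\label{boolean}
Every Boolean basis $K$ is the set of mixtures of a basis of $V$.
\end{Lem}

\begin{proof}
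Write $[k=l]$ for $k^*(l)$. It is the largest $b\in B$ with $kb=lb$. So it is
symmetric and local, and $[k=l][l=m]\le[k=m]$. Call $Y\subseteq K$
\emph{separated} if $[y=y']=0$ for distinct $y,y'\in Y$. Such a set is linearly
independent. If it also spans $V$, then each $k\in K$ equals $\sum_yy[y=k]$, and the
coefficients are orthogonal with sum $k^*(k)=1$. So it suffices to find a separated
spanning set.

Split $\vk$ into countably infinite blocks, and let $V_J$ be the span of the
$x_\alpha$, $\alpha\in J$. By Zorn's lemma choose a maximal pair $(J,Y)$, where $J$
is a union of blocks and $Y$ is a separated basis of $V_J$. Suppose that $J\ne\vk$.
Alternately expand basis vectors in terms of $K$ and elements of $K$ in terms of the
basis. This gives a countable union of blocks $C\not\subseteq J$ such that $V_C$ is
spanned by some $k_0,k_1,\ldots\in K$.

For $k\in K$, only finitely many $y\in Y$ have $[k=y]\ne0$. Indeed, let $\pi$ be the
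projection onto $V_J$ and let $b=[k=y]$. Then $yb=\pi(k)b$, so $b=y^*(\pi k)b$.

We construct mixtures $y_0,y_1,\ldots$ of the $k_j$ so that each
$Y_n=Y\cup\{y_0,\dots,y_{n-1}\}$ is separated. Given $Y_n$, put
$$
b_n(k)=\sum_{y\in Y_n}[k=y]\in B,\qquad c_j=\prod_{i<j}b_n(k_i).
$$
Note that $kb_n(k)$ lies in the span of $Y_n$. If no $c_j$ were zero, the ideal
$\mathfrak i=\bigcup_jR(1-c_j)$ would be proper. The module
$V_{J\cup C}/(V_J+V_{J\cup C}\mathfrak i)$, which is free of infinite rank over
$R/\mathfrak i$, would then be generated by $y_0,\dots,y_{n-1}$. This is absurd, so
$c_m=0$ for some $m$. Put
$$
y_n=\sum_{j<m}k_j(c_j-c_{j+1}).
$$
As $c_j-c_{j+1}=c_j(1-b_n(k_j))$, we have $[y_n=y]=0$ for all $y\in Y_n$. By
induction $b_n(k_j)=1$ for $j<n$: if this holds, then $c_n=1$, so $y_n$ agrees with
$k_n$ on $1-b_n(k_n)$. Thus $\bigcup_nY_n$ is a separated basis of $V_{J\cup C}$,
contrary to maximality.
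\end{proof}

\begin{proof}[Proof of Proposition \ref{basis}]
Choose a frame $(j_\alpha)_{\alpha<\vk}$. Through it, a rigid family on $\vk$ gives
$g_1,\dots,g_4\in E$ whose centralizer is $\{\tilde f:f\in E\}$. Then $\tilde f$ is
the unique element of this centralizer with $\tilde fj_0=j_0f$. By Lemma
\ref{natural}, the set $N$ of mixtures of the $j_\alpha$ is definable from
$g_1,\dots,g_4,j_0,d,c$. Choose $q\in E$ with $qj_\alpha x_0=x_\alpha$. Then
$qNx_0$ is the set of mixtures of the $x_\alpha$. Let $\beta(x,\bar y)$ be this
definition with the parameters replaced by variables.

By Lemma \ref{boolean} it remains to express that the set $K$ defined by
$\beta(x,\bar y)$ is a Boolean basis. In (B1) mixtures of two elements suffice. In
(B2) the functional is coded by the endomorphism $v\mapsto kk^*(v)$.

For (B3), fix a shift, now with frame $(j_n)_{n<\omega}$. By (B1) the set
$KR=\{kr:k\in K,\ r\in R\}$ is closed under mixtures. A vector $v$ lies in the span
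of $K$ if and only if there are $g\in E$, $x\in V$ and a natural $w$ such that
$$
v=gwx,\qquad gw'x\in KR\ \text{ for every mixture $w'$ of the $j_n$}.
$$
Sufficiency follows from Lemma \ref{natural}. For necessity, write
$v=\sum_{n<m}v_n$ with $v_n\in KR$, and put $v_n=0$ for $n\ge m$. Take $x=x_0$,
$w=\sum_{n<m}j_n$, and any $g$ with $gj_nx_0=v_n$. The displayed condition is first
order by Section \ref{s3}.
\end{proof}

\noindent\textbf{Remark.} Over a division ring, Proposition \ref{basis} is
\cite[Proposition 10.1]{To} without the hypothesis on conjugacy classes. That
hypothesis is used nowhere else in \cite{To}. So the theorem of that paper on the
semi-linear groups $\Gamma$L and P$\Gamma$L \cite[Theorem 11.5]{To} holds for all
division rings. We do not treat semi-linear groups over other rings.

\section{Theorems on mutual interpretability}\label{s5}

\begin{Prop}\label{up}
Uniformly in $\vk$ and $R$, $T(\vk,R)\le\THy(E)$.
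\end{Prop}

\begin{proof}
By Proposition \ref{progen} and \eqref{corner}, it suffices to interpret
$\fM(\vk,R)$ in $\mathfrak V(\vk,R)$ with a definable set of parameters.
Proposition \ref{basis} gives the sort $K$. Take as further parameters
$\pi_1,\pi_2\in E$ such that $k\mapsto(\pi_1k,\pi_2k)$ is a bijection
$K\to K^2$. They exist because $|\vk^2|=\vk$. Any such bijection is local, so it
identifies the local functions $K^2\to R$ with the local functions $K\to R$. The
latter are the restrictions of linear functionals. These are coded by the
endomorphisms with values in $k_0R$, for a parameter $k_0\in K$.
\end{proof}

\begin{Prop}\label{down}
The ring $E$ is uniformly interpretable without parameters in $\fM(\vk,R)$.
\end{Prop}

\begin{proof}
The value $[k=l]$ is definable, being the largest $b\in B$ such that
$bf(k,k)=bf(l,l)$ for all $f$. Hence we may quantify over local maps
$s\colon K\to K$, coded by the functions $[k=sl]$. All functions below are local.
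Call $v\colon K\to R$ \emph{summable} if almost all $v(x_\alpha)$ vanish, and then
put $\Sigma v=\sum_\alpha v(x_\alpha)$.

Call $(s,o,y)$, with $s\colon K\to K$, $o\in K$ and $y\colon K\to R$, a
\emph{counter} if for all $k,l$
$$
[sk=sl]=[k=l],\quad [sk=o]=0,\quad y(o)=1,\quad y(k)=1\to y(sk)=1 .
$$
We claim that $v$ is summable with $\Sigma v=r$ if and only if for every counter
there are $g\colon K^2\to R$ and $c\colon K\to R$ such that
\begin{itemize}
\item[(1)] $g(o,\cdot)=v$ and $c(o)=r$;
\item[(2)] for each $k$ there are $l\in K$ and $a\in R$ with
$g(k,\cdot)-g(sk,\cdot)=a[\,\cdot=l]$ and $c(k)-c(sk)=a$;
\item[(3)] $g(k,\cdot)=0$ and $c(k)=0$ for some $k$ with $y(k)=1$.
\end{itemize}
For sufficiency take $o=x_0$, let $s$ be the successor map on $\omega$ and the
identity on $\vk\setminus\omega$, and let $y$ be the characteristic function of
$\omega$. By (1) and (2), $v-g(k,\cdot)$ is summable with sum $r-c(k)$ for $k=x_n$,
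$n<\omega$, and hence for all mixtures of these. Now use (3).

For necessity write $v=\sum_{h<m}a_h[\,\cdot=l_h]$ with basis vectors $l_h$, and put
$$
g(k,\cdot)=\sum_{j\le h<m}[k=s^jo]\,a_h[\,\cdot=l_h],\qquad
c(k)=\sum_{j\le h<m}[k=s^jo]\,a_h .
$$
For fixed $k$ the idempotents $[k=s^jo]$ are orthogonal. So (1) holds, and (3) holds
with $k=s^mo$. In (2) take $a=\sum_{j<m}[k=s^jo]a_j$, and let $l$ agree with $l_j$
on $[k=s^jo]$. This proves the claim.

Now $E$ is the definable set of those $f\colon K^2\to R$ for which every
$f(\cdot,l)$ is summable. Addition is pointwise, and
$(ff')(k,l)=\Sigma\bigl(f(k,\cdot)f'(\cdot,l)\bigr)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By \eqref{morita} and Proposition \ref{down}, the same formulae interpret $E$ in
$\fM(\vk,S)$ for every $S\sim R$. So $\THy(E)\le T(\vk,R)$, and Proposition \ref{up}
gives the converse. The ring $E$ interprets the two semi-groups and the two groups.
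Each of these four structures interprets $\PGL(\vk,R)$, as its group of units modulo
the central scalars. (The scalars are the centre of $\GL(\vk,R)$, and are already
trivial in the projective structures.) Theorem \ref{grouptoring} closes the circle.
\end{proof}

\begin{Cor}\label{special}
{\rm(a)} For arbitrary $R$ and $S$, the elementary equivalence of any one of the five
structures in the Main Theorem over $\str{\vk,R}$ and over $\str{\lambda,S}$ is
equivalent to $T(\vk,R)=T(\lambda,S)$.

{\rm(b)} Under assumptions {\rm(ii)} and {\rm(iv)} alone, it is equivalent to $(*)$
for some $S'\sim S$.

{\rm(c)} On the class of rings that are local or commutative, the Main Theorem holds
with $\THy(\fM(\vk,R))$ in place of $T(\vk,R)$. On the connected rings of this class
it holds with $\THy(\str{\vk,R},\LII(\vk^+))$.
\end{Cor}

\begin{proof}
Part (a) is immediate. For (b), let $\psi$ be the isolating sentence, translated into
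the language of $\fM$, and suppose that $T(\vk,R)=T(\lambda,S)$. Since $\neg\psi$ is
not in this theory, $\fM(\lambda,S')\models\psi$ for some $S'\sim S$. For each $\chi$
true in $\fM(\vk,R)$ the theory contains $\psi\to\chi$. This gives $(*)$. The
converse follows from Proposition \ref{down}.

For (c), let $\sigma$ say that the ring is local or commutative. Morita equivalent
models of $\sigma$ are isomorphic, because the centre is a Morita invariant and
projective modules over a local ring are free. So for $R\models\sigma$ we have
$\fM(\vk,R)\models\chi$ if and only if $(\sigma\to\chi)\in T(\vk,R)$. Proposition
\ref{down} gives the other direction.
\end{proof}

If $B$ is atomless, the sort $K$ is far from being a copy of $\vk$. Nevertheless the
ordinary second order theory can be recovered, by the usual clauses of forcing.

\begin{Th}\label{shelah}
Uniformly in all infinite $\vk$ and all rings $R$,
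$$
\THy_2(\vk)\le\THy(\GL(\vk,R)).
$$
\end{Th}

\begin{proof}
It suffices to translate $\THy_2(\vk)$ into $\THy(\fM(\vk,R))$ independently of $R$.
As $\vk$ is infinite, binary relation variables suffice. A maximal ideal $U$ of $B$
turns $k\in K$ into the unique ordinal $k/U=\alpha$ with $k_\alpha\notin U$. It turns
a local $f\colon K^2\to B$ into the relation
$f/U=\{(\alpha,\beta):f(x_\alpha,x_\beta)\notin U\}$.

A \emph{condition} is a proper ideal of $B$ with at most $\vk$ generators. We can
quantify over conditions, since the ideal generated by the values of a local
$p\colon K\to B$ is $\{b:b\le p(k)\text{ for some }k\}$. Write
$I\Vdash\varphi(\bar y)$ if $\vk\models\varphi(\bar y/U)$ for all maximal ideals
$U\supseteq I$. We show by induction on $\varphi$ that this relation is definable.

The atomic cases say that $1-[k=l]\in I$ or $1-f(k,l)\in I$. The relation $\Vdash$
commutes with conjunction. It commutes with universal quantifiers, because each
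element of $\vk$ and each relation on $\vk$ has a two-valued representative. Finally,
$I\Vdash\neg\varphi(\bar y)$ if and only if no condition $I'\supseteq I$ has
$I'\Vdash\varphi(\bar y)$. To see this, suppose that $\varphi(\bar y/U)$ holds for
some $U\supseteq I$. For each of the at most $\vk$ coordinates $b$ of $\bar y$, adjoin
to $I$ whichever of $b$ and $1-b$ lies in $U$. The resulting condition $I'$ satisfies
$\bar y/U'=\bar y/U$ for all $U'\supseteq I'$, so $I'\Vdash\varphi(\bar y)$. The
other direction is clear.

A sentence $\varphi$ is true in $\vk$ exactly when $\{0\}\Vdash\varphi$.
\end{proof}

\section{Examples}\label{s6}

We show that both features of $T(\vk,R)$ are needed. The first obstruction is that
elementary equivalence is preserved by direct products. Bunina \cite{Bu} met it in the
setting of periodic abelian groups.

\begin{Prop}\label{ex1}
There are $\vk$ and products $R$, $S$ of two fields such that
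$\End(R^{(\vk)})\equiv\End(S^{(\vk)})$, but one $\LII(\vk^+)$-sentence is true in
$\str{\vk,R'}$ for all $R'\sim R$ and false in $\str{\vk,S'}$ for all $S'\sim S$.
\end{Prop}

\begin{proof}
Choose $\vk$ so large that there are more than $2^{\aleph_0}$ isomorphism types of
fields of power at most $\vk$. Then two non-isomorphic such fields $F_1$, $F_2$ have
$\End(F_1^{(\vk)})\equiv\End(F_2^{(\vk)})$. Put $R=F_1\times F_1$ and
$S=F_1\times F_2$. By the Feferman--Vaught theorem the endomorphism rings over $R$ and
$S$ are elementarily equivalent. The sentence says that the centre is a product of two
isomorphic fields.
\end{proof}

It follows that the criteria stated in \cite[Section 3.3]{BM} for endomorphism rings
over commutative, Artinian and semisimple rings require a further hypothesis, such as
connectedness.

\begin{Th}\label{ex2}
For every infinite $\vk$ there are connected rings $R$ and $S$ with
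$\GL(\vk,R)\equiv\GL(\vk,S)$ such that no ring Morita equivalent to $R$ is even
elementarily equivalent to a ring Morita equivalent to $S$.
\end{Th}

\begin{proof}
\emph{The trees.} We use trees like those that separate quantifier alternation classes
\cite{CH}. Trees are ordered with the root least, and their nodes have colour $1$
unless stated otherwise. Let $D_0$ be one node, and let $C_0$ be a root with one
child. Let $D_{h+1}$ be a root with $\vk^+$ copies of $C_h$ attached. Let $C_{h+1}$ be
a root with $\vk^+$ copies of $C_h$ and $\vk^+$ copies of $D_h$ attached.

For a sequence $x=(x(n))_{n\ge1}$ in $\{1,2\}$, attach the following to a new root,
for each $n\ge1$: $\vk^+$ copies of $C_n$ with root of colour $1$; $\vk^+$ copies of
$C_n$ with root of colour $2$; and one copy of $D_n$, whose root $p_n$ has colour
$x(n)$. We get a tree $\Gamma$, independent of $x$, with a colouring $m_x$.

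Each $p_n$ is first order definable in the uncoloured tree $\Gamma$. Indeed, put
$\tau(p)=\{\tau(q):q\text{ a child of }p\}$. By induction the roots of the trees $C_h$
and $D_h$ receive pairwise distinct hereditarily finite sets. Having a given such
value is a first order property.

Consider the following game on coloured trees $C$, $C'$ with roots of equal colour.
Spoiler names at most $\vk$ nodes in each round, alternately in $C$ and in $C'$,
starting in $C$. Duplicator must extend her partial isomorphism, which initially
matches the roots, to cover them. Write $C\preceq_nC'$ if she can survive $n$ rounds.
Clearly $C\preceq_{n+1}C'$ implies $C'\preceq_nC$. If the subtrees attached to the
roots can be paired so that $\preceq_n$ holds in every pair, then $C\preceq_nC'$, by
playing in each pair separately.

We have $D_h\preceq_hC_h$, by induction on $h$. Spoiler's first move in $D_{h+1}$
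meets at most $\vk$ copies of $C_h$, and Duplicator maps these isomorphically onto
copies in $C_{h+1}$. For the remaining $h$ rounds, which start in $C_{h+1}$, she pairs
the other subtrees of $C_{h+1}$ with the other subtrees of $D_{h+1}$ and uses
$D_h\preceq_hC_h$. It follows that
\begin{equation}\label{game}
(\Gamma,m_x)\preceq_N(\Gamma,m_{x'})\quad\text{if }x(n)=x'(n)\text{ for all }n\le N.
\end{equation}
For this, when $n>N$, pair the copy of $D_n$ on either side with a copy of $C_n$ with
the same root colour on the other side. Pair all other subtrees with isomorphic ones.

\smallskip
\emph{The rings.} Consider matrices over $\F_2$ indexed by the pairs $(p,i)$ with
$p\in\Gamma$ and $1\le i\le m_x(p)$. Let $R_x$ be spanned by the identity matrix and
the matrix units $e_{(p,i),(q,j)}$ with $p\le q$. The centre of this ring is $\F_2$,
so it is connected. For $Y\subseteq\Gamma$ let $R_x|Y$ be the subring spanned by $1$
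and the matrix units with $p,q\in Y$.

An element of $\GL(\vk,R_x)$ and its inverse have all their entries in some $R_x|Y$
with $|Y|\le\vk$. Partial isomorphisms of coloured trees induce isomorphisms of these
subrings. So \eqref{game} gives Duplicator a winning strategy in the $N$-round
Ehrenfeucht--Fra\"{\i}ss\'e game on $\GL(\vk,R_x)$ and $\GL(\vk,R_{x'})$, whenever $x$
and $x'$ agree up to $2N$.

If $x'$ and $y$ differ in finitely many places, then $R_{x'}$ and $R_y$ are corners of
$R_{\max(x',y)}$ by full idempotents. So $R_{x'}\sim R_y$, and
$\GL(\vk,R_{x'})\cong\GL(\vk,R_y)$. Given $x$, $y$ and $N$, let $x'$ agree with $x$ up
to $2N$ and with $y$ afterwards. We conclude that $\GL(\vk,R_x)\equiv\GL(\vk,R_y)$ for
all $x$ and $y$.

\smallskip
\emph{The Morita classes.} Fix $x$ and write $A=R_x$ and $e_p=e_{(p,1),(p,1)}$. For
finite $Y$ let $e_Y$ be the sum of the diagonal matrix units over $Y$. Then
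$A|Y\cong\F_2\times e_YAe_Y$ is a finite ring. Every idempotent matrix over $A$ has its
entries in such a subring. By the Krull--Schmidt theorem over that subring, every
finitely generated projective $A$-module has the form
$$
P\cong((1-e_Y)A)^c\oplus\bigoplus_{p\in Y}(e_pA)^{d_p}.
$$
In particular, those whose endomorphism ring has two elements are exactly the $e_pA$.

Let $\ell_P(p)$ be the length of $P\otimes_AM_{m_x(p)}(\F_2)$, where $A$ acts through
its $p$th diagonal block. It equals $d_p$ for $p\in Y$ and $c\,m_x(p)$ for
$p\notin Y$. It is also the largest $d$ such that $(e_pA)^d$ is a direct summand of
$P$. If $P$ is a progenerator, then $\ell_P(p)\ge1$ for all $p$, so $c\ge1$.

Let $A'=\End(P)$ for a progenerator $P$. Preorder the idempotents $e\in A'$ with
$|eA'e|=2$ by the relation $eA'e'\ne0$. Since $e_pAe_q\ne0$ exactly when $p\le q$, the
associated partial order is $\Gamma$. Moreover, $\ell_P(p)$ is the largest number of
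orthogonal idempotents in the class $p$. As each $p_n$ is definable, $\THy(A')$
determines the sequence $(\ell_P(p_n))_n$, which eventually equals $(c\,x(n))_n$.

Take $R=R_x$ with $x$ constant and $S=R_y$ with $y$ alternating. The sequence just
described is eventually constant for every ring Morita equivalent to $R$, and for no
ring Morita equivalent to $S$.
\end{proof}

\end{document}
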